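\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}

\begin{document}

\title{Schwarz type lemmas for pseudo-Hermitian manifolds via volume growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Schwarz lemma of Dong, Ren and Yu for \emph{CR} maps of bounded generalized dilatation between pseudo-Hermitian manifolds. The sub-Laplacian comparison theorem and the maximum principle are replaced by Bishop's volume bound and one integration by parts. The proof also gives a smaller constant, and it applies equally to transversally holomorphic maps.
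\end{abstract}

\section*{Introduction}

Ahlfors \cite{Ah} recognized the Schwarz--Pick lemma as a consequence of negative curvature of the target. This idea was carried to higher dimensions by Lu \cite{Lu}, Yau \cite{Ya}, Royden \cite{Ro} and others, and to harmonic maps of bounded generalized dilatation by Shen \cite{Sh}. In the usual proof, a Bochner formula gives a differential inequality for the energy density, and a maximum principle turns it into a bound.

Dong, Ren and Yu \cite{DRY} extended the theory to pseudo-Hermitian manifolds. Let $M^{2m+1}$ be complete, with pseudo-Hermitian Ricci curvature at least $-mk_1$ and torsion bounded in $C^1$, and let $N$ have pseudo-Hermitian bisectional curvature at most $-k_2<0$. Their main theorem \cite[Theorem 3.6]{DRY} states that a \emph{CR} map $f:M\to N$ with bounded generalized dilatation of order $\Lambda$ satisfies
\[
f^*L_{\wt\theta}\le \frac{4(m+1)\Lambda^2+k_1}{k_2}\,L_\theta ,
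\]
where $L_\theta$ and $L_{\wt\theta}$ are the Levi forms. They specialize a long Bochner identity for general $(H,\wt H)$-holomorphic maps and then apply a localized maximum principle. The latter needs a modification at the cut locus and, above all, the sub-Laplacian comparison theorem of Chong, Dong, Ren and Zhang \cite{CDRZ}. Dong and Yu \cite{DY} later reproved this comparison theorem by a Riccati inequality and deduced an Omori--Yau principle from it. The recent Schwarz lemmas of Huang and Liu \cite{HL}, which concern K\"ahler targets, also use maximum principles.

The purpose of this paper is to prove the theorem without estimating the sub-Laplacian of the distance. The hypotheses on $M$ bound the Riemannian Ricci curvature from below, so balls have at most exponential volume. Since the sub-Laplacian is in divergence form, this is enough: one integration by parts bounds the $L^p$ norm of the conformal factor of $f$, multiplied by a cutoff, and we let $p$ tend to infinity with the radius. The Bochner formula is obtained directly, by differentiating two expressions for the gradient of the conformal factor. Apart from the standard formulas in \S\ref{s1}, the only geometric result we quote is Bishop's theorem. We obtain the inequality above with $k_2+2(m+1)/m$ in place of $k_2$ (Theorem \ref{main}). The same argument gives the version for sectional curvature, where the new constant is sharp in every dimension, and the Schwarz lemmas \cite[Theorems 4.3 and 4.4]{DRY} for transversally holomorphic maps. We do not revisit the further results of \cite[\S4]{DRY} on such maps.

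Several ingredients have earlier sources. The two formulas of \S\ref{s2} are \cite[Lemmas 2.3 and 2.6]{DRY}; only their derivation is shortened. Integral methods for holomorphic maps were used by Li and Yau \cite{LY}. Takegoshi \cite{Ta} and Pigola, Rigoli and Setti \cite{PRS} replaced curvature bounds by volume growth in the maximum principle. In particular, the Riemannian analogue of our Lemma \ref{integral} is contained in \cite[Theorem B]{PRS}, where it is applied to Schwarz lemmas. Our contribution is to bring this method to the sub-Laplacian, in a form that takes a few lines to prove.

\section{Pseudo-Hermitian geometry}\label{s1}

We keep the normalizations of \cite{DRY}; see \cite{DT,We} for the facts in this section. Manifolds are connected and maps are smooth. Wedge products and exterior derivatives of $1$-forms carry the factor $\frac12$, so that $(\alpha\wedge\beta)(X,Y)=\frac12(\alpha(X)\beta(Y)-\alpha(Y)\beta(X))$.

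A \emph{pseudo-Hermitian manifold} $(M^{2m+1},H,J,\theta)$ is a \emph{CR} manifold with a $1$-form $\theta$ such that $H=\ker\theta$ and $L_\theta=d\theta(\cdot,J\cdot)$ is positive definite on $H$. Write $H\otimes\mathbb C=T_{1,0}M\oplus T_{0,1}M$. Let $\xi$ be the Reeb field, and let $G_\theta$ be the extension of $L_\theta$ with kernel $\mathbb R\xi$. Completeness, distances and volumes refer to the Webster metric $g_\theta=G_\theta+\theta\otimes\theta$. On $T_{1,0}M$ we put $\ip XY=g_\theta(X,\ol Y)$, so that $d\theta(X,\ol Y)=\I\ip XY$. We use a local unitary frame $\eta_1,\dots,\eta_m$ of $T_{1,0}M$, with $\eta_{\bar j}=\ol{\eta_j}$ and $\eta_0=\xi$.

For the Tanaka--Webster connection $\nabla$, the objects $H,J,\theta,d\theta,\xi,g_\theta$ are parallel, and the torsion is
\begin{equation}\label{torsion}
T(X,Y)=2d\theta(X,Y)\xi+\theta(X)\tau Y-\theta(Y)\tau X .
\end{equation}
Here $\tau\xi=0$, $\tau(T_{1,0}M)\subset T_{0,1}M$, and $A=g_\theta(\tau\cdot,\cdot)$ is the pseudo-Hermitian torsion. The manifold is \emph{Sasakian} if $A=0$. As in \cite{DY}, $\|A\|_{C^1}$ is bounded if $|A|$ and $|\nabla A|$ are bounded.

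Let $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and
$R_{i\bar jk\bar l}=R(\eta_i,\eta_{\bar j},\eta_k,\eta_{\bar l})=\ip{R(\eta_k,\eta_{\bar l})\eta_i}{\eta_j}$.
We need two consequences of Webster's structure equations \cite{We}:
\begin{itemize}
\item[(W1)] $R_{i\bar jk\bar l}=R_{k\bar ji\bar l}=R_{k\bar li\bar j}$.
\item[(W2)] The components of $R(\eta_k,\eta_l)$, $R(\eta_{\bar k},\eta_{\bar l})$ and $R(\xi,\cdot)$ are linear combinations, with constant coefficients, of those of $A$ and $\nabla A$.
\end{itemize}
For unit vectors $X,Y\in T_{1,0}M$, the pseudo-Hermitian \emph{bisectional curvature} is $R(X,\ol X,Y,\ol Y)$ and the \emph{sectional curvature} is $R(X,\ol X,X,\ol X)$. The pseudo-Hermitian \emph{Ricci} and \emph{scalar curvatures} are $R_{i\bar j}=\sum_kR_{i\bar jk\bar k}$ and $s=\sum_jR_{j\bar j}$.

Appended subscripts denote covariant derivatives, taken from left to right. By \eqref{torsion}, the Ricci identity for a section $\sigma$ of a bundle with curvature $\mathcal R$ reads
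\begin{equation}\label{ricci}
\sigma_{k\bar k}-\sigma_{\bar kk}=2\I\,\sigma_0-\mathcal R(\eta_k,\eta_{\bar k})\sigma\qquad\text{(no summation)}.
\end{equation}
The sub-Laplacian $\Delta_bu=\sum_k(u_{k\bar k}+u_{\bar kk})$ is the divergence of the horizontal gradient $\nabla^Hu$. Hence, for every Lipschitz function $\phi$ with compact support,
\begin{equation}\label{green}
\int_M\phi\,\Delta_bu=-\int_M g_\theta(\nabla^H\phi,\nabla^Hu).
\end{equation}
Objects on the target $(N^{2n+1},\wt H,\wt J,\wt\theta)$ are marked with a tilde.

\section{Bochner formulas for $(H,\wt H)$-holomorphic maps}\label{s2}

Given $f:M\to N$, let $F$ be the $T_{1,0}N$-component of $df$. It is a $1$-form on $M$ with values in $f^*T_{1,0}N$. Put $F_j=F(\eta_j)$ and $F_0=F(\xi)$.

\begin{definition}
The map $f$ is \emph{$(H,\wt H)$-holomorphic} if $F$ vanishes on $T_{0,1}M$. Such a map is a \emph{CR map} if $df(H)\subset\wt H$, and is \emph{transversally holomorphic} if $F_0=0$.
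\end{definition}

Throughout this section, either $f$ is a \emph{CR} map, or $f$ is transversally holomorphic and $N$ is Sasakian. In the first case $df(\eta_j)=F_j$, and in the second $\wt\tau=0$. So in both cases, by \eqref{torsion} and (W2), $\wt T(df(\eta_j),\cdot)$ has no $T_{1,0}N$-component and $\wt R(df(\eta_k),df(\eta_{\bar k}))=\wt R(F_k,\ol{F_k})$.

Take the $T_{1,0}N$-component of the general identity
\[
(\nabla_Xdf)Y-(\nabla_Ydf)X=\wt T(df(X),df(Y))-df(T(X,Y))
\]
with $X=\eta_j$ and $Y=\eta_{\bar k}$ or $Y=\xi$. Since $F$ vanishes on the parallel bundle $T_{0,1}M$, which contains $\tau\eta_j$, we get
\begin{equation}\label{first}
F_{j\bar k}=2\I\,\delta_{jk}F_0,\qquad F_{j0}=F_{0j}.
\end{equation}
Applying \eqref{ricci} to $F$, summing over $k$ and using \eqref{first} gives
\[
\sum_kF_{jk\bar k}=2\I(m+1)F_{0j}+\sum_lR_{j\bar l}F_l-\sum_k\wt R(F_k,\ol{F_k})F_j .
\]
Set
\[
e=\sum_j|F_j|^2,\qquad \beta_k=\sum_j\ip{F_{jk}}{F_j},\qquad B=\sum_{j,k}\wt R(F_j,\ol{F_j},F_k,\ol{F_k}).
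\]
The product rule now yields
\begin{align}
e_k&=\beta_k-2\I\ip{F_k}{F_0},\label{ek}\\
\sum_k\beta_{k\bar k}&=\sum_{j,k}|F_{jk}|^2+2\I(m+1)\sum_j\ip{F_{0j}}{F_j}+\sum_{j,l}R_{j\bar l}\ip{F_l}{F_j}-B.\label{beta}
\end{align}

Suppose that $f$ is a \emph{CR} map. Then $f^*\wt\theta=\lambda\theta$ for a smooth real function $\lambda$, and $f^*d\wt\theta=d\lambda\wedge\theta+\lambda\,d\theta$. Evaluating this on $(\eta_j,\eta_{\bar k})$ and on $(\eta_k,\xi)$, we find
\begin{equation}\label{conf}
\ip{F_j}{F_k}=\lambda\delta_{jk},\qquad \lambda_k=2\I\ip{F_k}{F_0}.
\end{equation}
Thus $\lambda\ge0$, $e=m\lambda$, and $f^*L_{\wt\theta}=\lambda L_\theta$ on $H$. By \eqref{ek} and \eqref{conf}, the gradient of $\lambda$ has the two expressions
\[
(m+1)\lambda_k=\beta_k,\qquad \lambda_{\bar k}=-2\I\ip{F_0}{F_k}.
\]
The divergence of the first is \eqref{beta}. By \eqref{first}, the divergence of the second is
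\[
\sum_k\lambda_{\bar kk}=-2\I\sum_k\ip{F_{0k}}{F_k}-4m|F_0|^2 .
\]
When $m+1$ times this equation is added to \eqref{beta}, the terms containing $F_{0k}$ cancel. This proves the following.

\begin{lemma}\label{bochnerCR}
For a \emph{CR} map,
\[
(m+1)\Delta_b\lambda=\sum_{j,k}|F_{jk}|^2-4m(m+1)|F_0|^2+s\lambda-B .
\]
\end{lemma}

In the transversally holomorphic case $F_0$ vanishes identically, so $e_k=\beta_k$ and \eqref{beta} is already the required formula.

\begin{lemma}\label{bochnerT}
For a transversally holomorphic map into a Sasakian manifold,
\[
\tfrac12\Delta_be=\sum_{j,k}|F_{jk}|^2+\sum_{j,l}R_{j\bar l}\ip{F_l}{F_j}-B .
\]
\end{lemma}

\section{Schwarz lemmas for \emph{CR} maps}\label{s3}

Let $r$ be the distance from a fixed point of $M$, and let $V(a)$ be the volume of $\{r<a\}$. We begin with the volume bound. The exact relation between the two curvature tensors in its proof is known (see \cite[Theorem 1.6]{DT} and \cite{CDRZ}), but a rough form suffices.

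\begin{lemma}\label{volume}
Let $M$ be complete, with pseudo-Hermitian Ricci curvature bounded from below and $\|A\|_{C^1}$ bounded. Then $V(a)\le \exp(C(1+a))$ for some constant $C$.
\end{lemma}

\begin{proof}
By \eqref{torsion}, $T$ and $\nabla T$ are bounded. The Levi-Civita connection of $g_\theta$ is $\nabla+S$, where $S$ is linear in $T$ with parallel coefficients, by Koszul's formula. Its curvature is
\[
R(X,Y)+(\nabla_XS)_Y-(\nabla_YS)_X+[S_X,S_Y]+S_{T(X,Y)},
\]
and so differs from $R$ by a bounded tensor. By (W2), all components of $R$ are bounded except those given by $R_{i\bar jk\bar l}$. Taking the trace and using (W1), we see that the Riemannian Ricci curvature of a unit vector $Z+\ol Z+t\xi$, $Z\in T_{1,0}M$, is
\[
2\sum_{j,l}R_{j\bar l}Z^j\ol{Z^l}+O(1).
\]
It is therefore bounded from below. By Bishop's theorem \cite{BC}, $V(a)$ is at most the volume of a ball of radius $a$ in a hyperbolic space of fixed curvature.
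\end{proof}

The next lemma takes the place of the maximum principle.

\begin{lemma}\label{integral}
Let $M$ be complete with $\log V(a)=o(a^2)$ as $a\to\infty$. If a smooth function $u\ge0$ satisfies $\Delta_bu\ge cu(u-K)$ for constants $c>0$ and $K\ge0$, then $u\le K$.
\end{lemma}

\begin{proof}
Let $p\ge4$ and $\psi=\max\{1-r/a,0\}$. Then $\psi$ is Lipschitz with compact support, and $|\nabla^H\psi|\le1/a$ almost everywhere. Multiply the inequality by $\psi^{2p}u^{p-2}$, apply \eqref{green}, and complete the square:
\begin{align*}
c\int\psi^{2p}u^{p-1}(u-K)
&\le\int\Big(\frac{2p}{a}\,\psi^{2p-1}u^{p-2}|\nabla^Hu|-(p-2)\psi^{2p}u^{p-3}|\nabla^Hu|^2\Big)\\
&\le\frac{p^2}{(p-2)a^2}\int\psi^{2p-2}u^{p-1}.
\end{align*}
Put $U=\psi^2u$. Since $\psi\le1$ and $p^2/(p-2)\le2p$, we have $\int U^p\le\big(K+\frac{2p}{ca^2}\big)\int U^{p-1}$. H\"older's inequality gives
\begin{equation}\label{Lp}
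\|U\|_{L^p}\le\Big(K+\frac{2p}{ca^2}\Big)V(a)^{1/p}.
\end{equation}
Fix $\varepsilon>0$, take $p=\varepsilon a^2$, and let $a\to\infty$. The right side of \eqref{Lp} tends to $K+2\varepsilon/c$. If $u>t\ge0$ on a nonempty bounded open set $E$, the left side is at least $t\,(\inf_E\psi^2)\operatorname{Vol}(E)^{1/p}$, which tends to $t$. Hence $t\le K+2\varepsilon/c$. As $t$ and $\varepsilon$ are arbitrary, $u\le K$.
\end{proof}

\begin{definition}[\cite{Sh,DRY}]
A map $f:M\to N$ has \emph{bounded generalized dilatation of order $\Lambda$} if, at every point, the eigenvalues $\mu_1\ge\dots\ge\mu_{2m+1}$ of $f^*g_{\wt\theta}$ with respect to $g_\theta$ satisfy $\mu_1\le\Lambda^2(\mu_2+\dots+\mu_{2m+1})$.
\end{definition}

We can now prove \cite[Theorem 3.6]{DRY}, which is the weaker of the two bounds in \eqref{bound}.

\begin{theorem}\label{main}
Let $M^{2m+1}$ be a complete pseudo-Hermitian manifold with pseudo-Hermitian Ricci curvature at least $-mk_1$, $k_1\ge0$, and with $\|A\|_{C^1}$ bounded. Let $N$ be a pseudo-Hermitian manifold with pseudo-Hermitian bisectional curvature at most $-k_2<0$. If $f:M\to N$ is a \emph{CR} map with bounded generalized dilatation of order $\Lambda$, then on $H$
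\begin{equation}\label{bound}
f^*L_{\wt\theta}\le\frac{4(m+1)\Lambda^2+k_1}{k_2+2(m+1)/m}\,L_\theta\le\frac{4(m+1)\Lambda^2+k_1}{k_2}\,L_\theta .
\end{equation}
In particular, $f$ does not increase horizontal distances when $k_2\ge4(m+1)\Lambda^2+k_1$.
\end{theorem}

\begin{proof}
We have $\mu_1\ge|df(\xi)|^2$ and $\sum_i\mu_i=|df(\xi)|^2+2m\lambda$, so $\sum_{i\ge2}\mu_i\le2m\lambda$. Since $df(\xi)=\lambda\wt\xi+F_0+\ol{F_0}$, the dilatation bound gives
\[
\lambda^2+2|F_0|^2=|df(\xi)|^2\le2m\Lambda^2\lambda .
\]
The curvature hypotheses give $s\ge-m^2k_1$ and $B\le-k_2e^2=-m^2k_2\lambda^2$. Inserting these three inequalities in Lemma \ref{bochnerCR}, we obtain
\[
\frac{m+1}{m^2}\,\Delta_b\lambda\ge\lambda\Big[\Big(k_2+\frac{2(m+1)}m\Big)\lambda-4(m+1)\Lambda^2-k_1\Big].
\]
Lemmas \ref{volume} and \ref{integral} bound $\lambda$ by the first constant in \eqref{bound}, and $f^*L_{\wt\theta}=\lambda L_\theta$.
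\end{proof}

If $\dim M=\dim N$, then $f^*(\wt\theta\wedge(d\wt\theta)^m)=\lambda^{m+1}\theta\wedge(d\theta)^m$, and $f^*(d\wt\theta)^m=\lambda^m(d\theta)^m$ on $H$. So the volume estimates of \cite[Corollary 3.10]{DRY} follow as well.

To pass from bisectional to sectional curvature, we use Royden's inequality \cite{Ro}. We include the usual averaging proof.

\begin{lemma}\label{royden}
Suppose that the pseudo-Hermitian sectional curvature of $N$ is at most $-k_2<0$, and that $F|_{T_{1,0}M}$ has complex rank at most $\nu$, where $1\le\nu\le m$. Then $B\le-\frac{\nu+1}{2\nu}k_2e^2$.
\end{lemma}

\begin{proof}
At a given point, choose the frame so that $F_j=0$ for $j>\nu$. Put $Y=\sum_{j\le\nu}z_jF_j$, and let $\mathbb E$ denote the average over unit vectors $z\in\mathbb C^\nu$. We have $\mathbb E(z_i\bar z_jz_k\bar z_l)=(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj})/(\nu(\nu+1))$. By (W1) and the Cauchy--Schwarz inequality,
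\[
\frac{2B}{\nu(\nu+1)}=\mathbb E\,\wt R(Y,\ol Y,Y,\ol Y)\le-k_2\,\mathbb E|Y|^4\le-k_2\big(\mathbb E|Y|^2\big)^2=-k_2\frac{e^2}{\nu^2}.\qedhere
\]
\end{proof}

The curvature of $N$ entered the proof of Theorem \ref{main} only through the bound on $B$. Taking $\nu=m$ therefore gives the following.

\begin{corollary}\label{sectional}
If in Theorem \ref{main} only the pseudo-Hermitian sectional curvature of $N$ is assumed to be at most $-k_2$, then \eqref{bound} holds with $\kappa=\frac{m+1}{2m}k_2$ in place of $k_2$.
\end{corollary}

By \eqref{conf}, the horizontal rank of a \emph{CR} map is $0$ or $m$ at each point. So this corollary contains \cite[Corollary 3.7 and Theorem 3.9]{DRY}.

\begin{example}
The first bound in Corollary \ref{sectional} is attained for every $m$ and every $\Lambda\ge1/\sqrt{2m}$. Let $N^{2m+1}$ be the Sasakian space form with pseudo-Hermitian sectional curvature $-k_2$; its pseudo-Hermitian Ricci curvature is $-m\kappa$. Put $t=2m\Lambda^2\ge1$, and let $M$ be the same \emph{CR} manifold with $\theta=\wt\theta/t$, so that $k_1=t\kappa$. For the identity map, $\mu_1=t^2$ and $\mu_2=\dots=\mu_{2m+1}=t$. Thus it has generalized dilatation of order $\Lambda$, and
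\[
\lambda=t=\frac{4(m+1)\Lambda^2+k_1}{\kappa+2(m+1)/m}.
\]
For $m=1$ this is also a case of equality in Theorem \ref{main}.
\end{example}

\begin{remark}
The bounds on the Ricci curvature and torsion of $M$ were used only to obtain $s\ge-m^2k_1$ and $\log V(a)=o(a^2)$. Theorem \ref{main} and Corollary \ref{sectional} hold for every complete $M$ with these two properties. We note that Lemma \ref{volume} uses the whole $C^1$ bound on $A$ assumed in \cite{DRY}, whereas the comparison theorem of \cite{CDRZ} needs bounds only on $A$ and its divergence.
\end{remark}

\section{Schwarz lemmas for transversally holomorphic maps}\label{s4}

The same lemmas give \cite[Theorems 4.3 and 4.4]{DRY}.

\begin{theorem}
Let $M$ be as in Theorem \ref{main}, let $N$ be Sasakian, let $k_2>0$, and let $f:M\to N$ be transversally holomorphic.
\begin{enumerate}
\item[(1)] If the pseudo-Hermitian bisectional curvature of $N$ is at most $-k_2$, then
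\[
f^*G_{\wt\theta}\le\frac{mk_1}{k_2}\,G_\theta .
\]
\item[(2)] If the pseudo-Hermitian sectional curvature of $N$ is at most $-k_2$, and $\nu$ is the maximal complex rank of $F|_{T_{1,0}M}$, then
\[
f^*G_{\wt\theta}\le\frac{2\nu}{\nu+1}\,\frac{mk_1}{k_2}\,G_\theta .
\]
\end{enumerate}
In either case, if $k_1=0$ then $f(M)$ lies in a single Reeb orbit.
\end{theorem}

\begin{proof}
Since $F_0=0$, we have $f^*G_{\wt\theta}\le e\,G_\theta$. We may assume $\nu\ge1$, as otherwise $e=0$. Put $\kappa=k_2$ in case (1) and $\kappa=\frac{\nu+1}{2\nu}k_2$ in case (2). Then $B\le-\kappa e^2$, by hypothesis in the first case and by Lemma \ref{royden} in the second. Lemma \ref{bochnerT} gives
\[
\Delta_be\ge2e(\kappa e-mk_1),
\]
so $e\le mk_1/\kappa$ by Lemmas \ref{volume} and \ref{integral}. If $k_1=0$, then $F=0$. Thus $df$ takes values in $\mathbb R\wt\xi$, and the connected manifold $M$ is mapped into one orbit of $\wt\xi$.
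\end{proof}

\end{document}
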